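\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\df}{\dot{f}}
\newcommand{\ddf}{\ddot{f}}

\begin{document}

\title[Diffusion and chaos for the bouncing ball]{An elementary proof of diffusion and chaos for the bouncing ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball moves under gravity and bounces elastically on a racket whose height is a periodic function $f$ of time. Mar\`o found a condition on $\ddot f$ that implies motions of arbitrarily large amplitude and positive topological entropy. We derive both conclusions from one finite-dimensional minimisation, with no use of invariant curves, Aubry--Mather theory or ergodic theory. The proof shows more: every sequence of long and slowly varying flight times is followed, up to one period of the racket, by a true motion. In particular there are motions whose velocity tends to infinity.
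\end{abstract}
\maketitle

\section{Introduction}

A point mass moves on a vertical line under constant gravity $g$, above an infinitely heavy racket. The height of the racket is a $1$-periodic function $f(t)$ and the impacts are elastic. We ask whether the velocity of the ball can change by arbitrarily large amounts, and whether the dynamics is chaotic.

Pustylnikov \cite{pust} constructed motions with velocity tending to infinity when $\max\df\geq g/2$. Unbounded motions for some slower rackets were given in \cite{maro_low,maro_an}, and symbolic dynamics for fast rackets in \cite{maro_chaos}. In \cite{maro}, Mar\`o obtained diffusion and positive entropy from an assumption on the acceleration alone:
\begin{equation}\label{cond}
m<-\frac{g}{1+\sqrt{1+g/M}},\qquad\text{where } m=\min\ddf,\quad M=\max\ddf>0 .
\end{equation}
His proof extends the impact map to a twist diffeomorphism of the whole cylinder, and excludes high invariant curves by Birkhoff's graph theorem and a continued fraction estimate. Diffusion then comes from Birkhoff's theory of instability regions. Entropy comes from Aubry--Mather theory, a theorem of Forni \cite{forni} and the variational principle. The same route to entropy was recently taken for the Fermi--Ulam map and the breathing circle billiard \cite{lamas}.

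The purpose of this paper is to prove Mar\`o's theorem by calculus and compactness only. We prescribe the flight times approximately, and add to the action a term that pushes minimisers towards them. This term exerts a force only when the phase of the racket lies in a small interval $I$ where $\ddf$ is close to $m$. By \eqref{cond}, an impact in $I$ makes the second variation negative in an explicit direction. Minimisers therefore avoid $I$, do not feel the added force, and are true motions. Increasing flight times give diffusion, and flight times that move freely between two levels give entropy.

The ingredients have a history. Changing the action in a region that minimisers avoid is Mather's mechanism for connecting orbits \cite{mather_conn}, developed with step forms by Bernard \cite{bernard}, who also deduces positive entropy from it. The closest work is that of Du \cite{du}, who obtains linear momentum drift for generic potential perturbations of twist maps with bounded $h_{11},h_{22}$ from above, $h$ being the generating function. He too controls finite minimisers by integer translations, and places a correction in a strip that they avoid. His strip is excluded by varying a single point, which here would require the stronger assumption $m<-g/2$. The use of the second variation along longer segments belongs to converse KAM theory \cite{mp}, and \eqref{cond} is the counterpart of Mather's bound $4/3$ for the standard map \cite{mather_no}. The generating function is that of Kunze and Ortega \cite{ko}, as used in \cite{maro}. Our contribution is to apply the converse KAM test directly to minimisers of the modified action, in a form that is uniform in the velocity. No result from these papers is assumed.

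Section \ref{sec:statement} contains the statements. Section \ref{sec:action} collects three computations, Section \ref{sec:orbits} carries out the minimisation, and Section \ref{sec:chaos} deduces diffusion and chaos. Some final comments are in Section \ref{sec:conclusion}.

\section{Statement of the problem and main result}\label{sec:statement}

Let $\TT=\RR/\ZZ$ and $f\in C^2(\TT)$. We write $\norm{\cdot}$ for the supremum norm and $f[t,s]=(f(s)-f(t))/(s-t)$. A ball that leaves the racket at time $t$, with velocity $v>0$ relative to the racket, has height
\[
y(r)=f(t)+\bigl(v+\df(t)\bigr)(r-t)-\frac g2(r-t)^2
\]
until the first time $s>t$ with $y(s)=f(s)$. It then rebounds with relative velocity $\bar v=\df(s)-\dot y(s)$. Equivalently, $v=u(t,s)$ and $\bar v=w(t,s)$, where
\begin{equation}\label{uw}
u(t,s)=\frac g2(s-t)+f[t,s]-\df(t),\qquad
w(t,s)=\frac g2(s-t)-f[t,s]+\df(s).
\end{equation}
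The map $\Psi(t,v)=(s,\bar v)$, from $\TT\times(0,\infty)$ to the cylinder $\TT\times\RR$, is the Tennis Map of \cite{maro}. A \emph{bouncing motion} is a forward orbit $(t_n,v_n)_{n\geq0}$ of $\Psi$, and a \emph{complete orbit} is an orbit indexed by $\ZZ$. We regard the impact times as real numbers, so that $t_{n+1}-t_n$ is the duration of the $n$-th flight.

\begin{theorem}\label{main}
Let $f\in C^2(\TT)$ satisfy \eqref{cond}. Then
\begin{itemize}
\item[(i)] there is a bouncing motion with $v_n=cn+O(1)$ for some $c>0$; in particular $\sup_{n\geq0}v_n-\inf_{n\geq0}v_n>A$ for every $A>0$;
\item[(ii)] there are infinitely many pairwise disjoint compact $\Psi$-invariant sets on which $\Psi$ has positive topological entropy, with a common positive lower bound.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{maro}, where $f$ is of class $C^3$ and the motion may depend on $A$. Both parts are consequences of the following statement.

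\begin{theorem}\label{shadow}
Let $f\in C^2(\TT)$ satisfy \eqref{cond} and let $L$ be a sufficiently large integer. For every real sequence $(\tau_n)_{n\in\ZZ}$ with
\begin{equation}\label{slow}
\tau_n\geq L,\qquad |\tau_{n+1}-\tau_n|\leq 1/L\qquad(n\in\ZZ),
\end{equation}
there is a complete orbit $(t_n,v_n)$ such that $|t_{n+1}-t_n-\tau_n|\leq1$ for all $n$.
\end{theorem}

Multiplying all lengths by $2/g$ preserves \eqref{cond} and the impact times. \emph{From now on we take $g=2$.} Then \eqref{cond} reads
\begin{equation}\label{cond2}
m<\mu:=M-\sqrt{M^2+2M}.
\end{equation}

\section{The generating function and a negative direction}\label{sec:action}

For $s>t$ we abbreviate $d=s-t$ and $q=f[t,s]$, and define
\[
h(t,s)=\frac{d^3}{6}+\bigl(f(t)+f(s)\bigr)d-\frac{(f(s)-f(t))^2}{2d}-\int_t^s\Bigl(2f-\frac12\df^2\Bigr).
\]
Clearly $h(t+1,s+1)=h(t,s)$. Subscripts of $h$ denote partial derivatives. We shall use
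\begin{equation}\label{q}
|q|\leq\norm{\df},\qquad |\partial_tq|,\ |\partial_sq|\leq 2\norm{\df}/d,
\end{equation}
which follow from $\partial_tq=(q-\df(t))/d$ and $\partial_sq=(\df(s)-q)/d$.

\begin{lemma}\label{gen}
The function $h$ is $C^2$, with $h_1=-u^2/2$ and $h_2=w^2/2$. Uniformly for $d\geq1$,
\begin{gather}
h(t,s+1)-h(t,s)=\tfrac12\bigl(d+\tfrac12\bigr)^2+O(1),\label{jump}\\
h_{11}=d\,(1+\ddf(t))+O(1),\quad h_{22}=d\,(1+\ddf(s))+O(1),\quad h_{12}=-d+O(1).\label{hess}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating and using $f(s)-f(t)=qd$, we find
\begin{align*}
h_1&=-\tfrac12d^2+\df(t)d-qd+q\df(t)-\tfrac12q^2-\tfrac12\df(t)^2=-\tfrac12u^2,\\
h_2&=\tfrac12d^2+\df(s)d-qd-q\df(s)+\tfrac12q^2+\tfrac12\df(s)^2=\tfrac12w^2.
\end{align*}
Hence $h_{11}=u\,(1+\ddf(t)-\partial_tq)$, $h_{22}=w\,(1+\ddf(s)-\partial_sq)$ and $h_{12}=-u\,(1+\partial_sq)$. Since $u$ and $w$ are $d+O(1)$, \eqref{q} gives \eqref{hess}. When $s$ is replaced by $s+1$, the term $d^3/6$ increases by $\frac12(d+\frac12)^2+\frac1{24}$, and the other terms of $h$ change by $O(1)$. This is \eqref{jump}.
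\end{proof}

Next we check that critical configurations with long flights are physical motions.

\begin{lemma}\label{orbit}
Suppose that $t_{n+1}-t_n>4\norm{\df}$ and
\begin{equation}\label{EL}
h_2(t_{n-1},t_n)+h_1(t_n,t_{n+1})=0
\end{equation}
for all $n\in\ZZ$, and put $v_n=u(t_n,t_{n+1})$. Then $(t_n,v_n)$ is a complete orbit. Moreover, $(t_0,v_0)$ determines $(t_n)$ among such sequences.
\end{lemma}

\begin{proof}
For $d>4\norm{\df}$ both $u$ and $w$ are positive, so \eqref{EL} says that $w(t_{n-1},t_n)=v_n$. It remains to exclude an early impact. The ball launched at time $t$ with relative velocity $u(t,s)$ has height $y(r)=f(t)+q(r-t)+(r-t)(s-r)$. The function $f(t)+q(r-t)-f(r)$ of $r$ is $2\norm{\df}$-Lipschitz and vanishes at $t$ and $s$. Thus, for $t<r<s$,
\[
y(r)-f(r)\geq\bigl(d/2-2\norm{\df}\bigr)\min(r-t,s-r)>0,
\]
and the next impact is at $s$. Finally, $\partial_su>0$ and $\partial_tw<0$ for $d>4\norm{\df}$, by \eqref{q}. So $(t_n,v_n)$ determines $t_{n+1}$ and $t_{n-1}$, and with them $v_{n+1}$ and $v_{n-1}$.
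\end{proof}

The last computation is the only place where \eqref{cond2} is used.

\begin{lemma}\label{neg}
There are an open interval $I\neq\emptyset$, an integer $\ell$ and a real sequence $(\xi_n)_{n\in\ZZ}$, vanishing for $|n|>\ell$, such that
\[
\sum_n(\xi_{n+1}-\xi_n)^2+2\sum_{|n|\leq\ell}\ddf(x_n)\,\xi_n^2\leq-1
\]
for all real numbers $x_{-\ell},\dots,x_\ell$ with $x_0\in I+\ZZ$.
\end{lemma}

\begin{proof}
Choose $m'\in(m,\mu)$ and an interval $I$ on which $\ddf<m'$. The left-hand side is at most
\[
Q(\xi)=\sum_n(\xi_{n+1}-\xi_n)^2+2m'\xi_0^2+2M\sum_{n\neq0}\xi_n^2 .
\]
The number $\lambda=1+\mu$ lies in $(0,1)$ and satisfies $(1-\lambda)^2=2M\lambda$. For $\xi_n=\lambda^{|n|}$ we get
\[
Q(\xi)=2m'+2\,\frac{(1-\lambda)^2+2M\lambda^2}{1-\lambda^2}=2m'+2(1-\lambda)=2(m'-\mu)<0 .
\]
The form $Q$ is continuous on square-summable sequences, so it is negative on a truncation of $\xi$. A large multiple of this truncation has $Q\leq-1$.
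\end{proof}

\section{Orbits of the Tennis Map with prescribed flight times}\label{sec:orbits}

\begin{proof}[Proof of Theorem \ref{shadow}]
Take $I,\ell,\xi$ from Lemma \ref{neg}. Fix a smooth function $W:\RR\to\RR$ with
\[
W(t+1)=W(t)+1,\qquad \dot W=0\ \text{ outside } I+\ZZ,
\]
for instance a primitive of a suitable periodic bump function. The constants in the $O$-terms below depend only on $f$, $\ell$, $\xi$ and $W$. Hence the size required of $L$ is independent of $(\tau_n)$ and of the integer $N$ that follows. We assume from the start that $L>2+4\norm{\df}$.

For $N>\ell$ consider the function
\[
H(t_{-N},\dots,t_N)=\sum_{n=-N}^{N-1}\Bigl[h(t_n,t_{n+1})-\frac{\tau_n^2}{2}\bigl(W(t_{n+1})-W(t_n)\bigr)\Bigr]
\]
on the set $D\subset\RR^{2N+1}$ defined by $|t_{n+1}-t_n-\tau_n|\leq1$ for $-N\leq n<N$. Each summand is unchanged when the same integer is added to its two variables. As $D$ is compact modulo translation by $(1,\dots,1)$, the function $H$ has a minimiser $(t_n)$ in $D$, and we may assume $t_0\in[0,1]$.

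\smallskip
\emph{Step 1: the minimiser is interior to $D$.}
Suppose that $t_{n+1}-t_n=\tau_n\pm1$ for some $n$. Replace $t_j$ by $t_j\mp1$ for all $j>n$. The new point lies in $D$, and only the $n$-th summand has changed. By \eqref{jump}, the change is
\[
\mp\Bigl[\tfrac12\bigl(\tau_n\pm\tfrac12\bigr)^2-\tfrac12\tau_n^2\Bigr]+O(1)=-\frac{\tau_n}{2}+O(1).
\]
For large $L$ this is negative, which contradicts minimality. So at the minimiser the gradient of $H$ vanishes and the Hessian is positive semidefinite.

\smallskip
\emph{Step 2: $t_k\notin I+\ZZ$ for $|k|<N-\ell$.}
Put $\eta_n=\xi_{n-k}$, so that $\eta_{\pm N}=0$. The Hessian of $H$ in the direction $\eta$ is
\[
\sum_n\bigl(h_{11}\eta_n^2+2h_{12}\eta_n\eta_{n+1}+h_{22}\eta_{n+1}^2\bigr)+\sum_n\frac{\tau_n^2-\tau_{n-1}^2}{2}\,\ddot W(t_n)\,\eta_n^2,
\]
with the derivatives of $h$ taken at $(t_n,t_{n+1})$. Only indices with $|n-k|\leq\ell+1$ contribute. For these, \eqref{slow} gives
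\[
t_{n+1}-t_n=\tau_k+O(1),\qquad \tau_n^2-\tau_{n-1}^2=O(\tau_k/L).
\]
By \eqref{hess} and $\tau_k\geq L$, the Hessian in the direction $\eta$ therefore equals
\[
\tau_k\Bigl[\sum_n(\eta_{n+1}-\eta_n)^2+2\sum_{|n-k|\leq\ell}\ddf(t_n)\,\eta_n^2+O(1/L)\Bigr].
\]
If $t_k\in I+\ZZ$, Lemma \ref{neg} bounds the bracket above by $-1+O(1/L)$. For large $L$ this contradicts Step 1.

\smallskip
\emph{Step 3: passage to the limit.}
For $|k|<N-\ell$ we now have $\dot W(t_k)=0$, and so
\[
0=\frac{\partial H}{\partial t_k}=h_2(t_{k-1},t_k)+h_1(t_k,t_{k+1}).
\]
Let $N\to\infty$. Each coordinate $t_n$ of the minimiser stays bounded, because $t_0\in[0,1]$ and the minimiser is in $D$. Along a diagonal subsequence all coordinates converge. The limit satisfies \eqref{EL} and $|t_{n+1}-t_n-\tau_n|\leq1$ for every $n\in\ZZ$. By Lemma \ref{orbit} it defines a complete orbit.
\end{proof}

\section{Diffusive orbits and chaotic dynamics}\label{sec:chaos}

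Fix $L>2+4\norm{\df}$ as in Theorem \ref{shadow}, and write $d_n=t_{n+1}-t_n$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Apply Theorem \ref{shadow} with $\tau_n=L+|n|/L$. By \eqref{uw} we have $|v_n-d_n|\leq2\norm{\df}$, so $v_n=n/L+O(1)$ for $n\geq0$.

(ii) For $R\geq L$, let $X_R$ be the set of solutions of \eqref{EL} with $R-1\leq d_n\leq R+4$ for all $n$, taken modulo a common integer translation. In the coordinates $(t_0,(d_n))$ it is a closed subset of $\TT\times[R-1,R+4]^{\ZZ}$. Hence it is compact and metrisable, and the shift of indices is a homeomorphism of it. By Lemma \ref{orbit}, the continuous map $(t_n)\mapsto(t_0,u(t_0,t_1))$ is injective and carries the shift to $\Psi$. Its image $K_R$ is thus a compact invariant set, on which $\Psi$ is topologically conjugate to the shift on $X_R$. The sets $K_L,K_{L+6},K_{L+12},\dots$ are pairwise disjoint, since their ranges of flight times are.

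Given $a\in\{0,1\}^{\ZZ}$, set $\tau_{3Lj}=R+3a_j$ for $j\in\ZZ$ and interpolate linearly. Then \eqref{slow} holds, and Theorem \ref{shadow} provides a point of $X_R$ with
\[
d_{3Lj}\leq R+1\ \text{ if } a_j=0,\qquad d_{3Lj}\geq R+2\ \text{ if } a_j=1 .
\]
Since $d_0$ is uniformly continuous on $X_R$, there is $\delta>0$ such that points whose values of $d_0$ differ by at least $1$ are more than $\delta$ apart. For every $k\geq1$, the $2^k$ choices of $(a_0,\dots,a_{k-1})$ therefore give $2^k$ points that are $(3Lk,\delta)$-separated for the shift. By the definition of topological entropy,
\[
h_{\rm top}(\Psi|_{K_R})\geq\frac{\log2}{3L}.\qedhere
\]
\end{proof}

\begin{remark}
There is even a continuum of pairwise disjoint compact invariant sets of positive entropy. Fix $\theta\in(0,1)$ and cut $\ZZ$ into consecutive blocks of length $20L$, indexed by $j$. Start from $\tau\equiv L$. Whenever $\lfloor(j+1)\theta\rfloor>\lfloor j\theta\rfloor$, add a symmetric tent of height $5$ and width $10L$ on one half of the $j$-th block, chosen freely. Let $\mathcal T_\theta$ be the closure, in the product topology, of the set of all shifts of these sequences. The solutions of \eqref{EL} with $\sup_n|d_n-\tau_n|\leq1$ for some $\tau\in\mathcal T_\theta$ form a compact invariant set. Counting the choices of halves as above, its entropy is at least $\theta\log2/(20L)$. Along each of these solutions, $d_n$ passes from $(0,L+1]$ to $[L+4,\infty)$ exactly once per tent, hence with frequency $\theta/(20L)$. So different values of $\theta$ give disjoint sets.
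\end{remark}

\begin{remark}
If $f$ is a multiple of $\cos2\pi t$, then $m=-M$ and, for general $g$, condition \eqref{cond} reads $M>g/3$. A sinusoidal racket thus admits unbounded motions as soon as $\max\df>g/(6\pi)$, to be compared with Pustylnikov's value $g/2$.
\end{remark}

\section{Conclusions}\label{sec:conclusion}

Condition \eqref{cond} keeps action minimisers away from an interval of phases, uniformly at high velocities. This fact alone allows the flight times to be prescribed, and diffusion and positive entropy are two instances of such a prescription. The argument needs only $f\in C^2$, and it also produces linear growth of the velocity.

We do not claim that \eqref{cond} is optimal: Theorems \ref{main} and \ref{shadow} hold, with the same proofs, for any $f\in C^2(\TT)$ that satisfies the conclusion of Lemma \ref{neg}. On the other hand, the route through Forni's theorem gives information that is not part of the main theorem of \cite{maro} and that we do not recover, namely measures of positive entropy with a prescribed irrational rotation number, close to the corresponding Aubry--Mather measure.

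\begin{thebibliography}{99}

\bibitem{bernard} P.~Bernard, \emph{Connecting orbits of time dependent Lagrangian systems}, Ann. Inst. Fourier \textbf{52} (2002), 1533--1568.

\bibitem{du} J.~Du, \emph{Generic linear momentum escape for twist maps}, arXiv:2611.00254 (2026).

\bibitem{forni} G.~Forni, \emph{Construction of invariant measures supported within the gaps of Aubry--Mather sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 51--86.

\bibitem{ko} M.~Kunze and R.~Ortega, \emph{Complete orbits for twist maps on the plane: extensions and applications}, J. Dynam. Differential Equations \textbf{23} (2011), 405--423.

\bibitem{lamas} J.~Lamas and S.~Mar\`o, \emph{Breaking of invariant curves: from the Fermi--Ulam map to the breathing circle billiard}, arXiv:2605.19493 (2026).

\bibitem{mp} R.~S.~MacKay and I.~C.~Percival, \emph{Converse KAM: theory and practice}, Comm. Math. Phys. \textbf{98} (1985), 469--512.

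\bibitem{maro_low} S.~Mar\`o, \emph{A mechanical counterexample to KAM theory with low regularity}, Phys. D \textbf{283} (2014), 10--14.

\bibitem{maro_chaos} S.~Mar\`o, \emph{Chaotic dynamics in an impact problem}, Ann. Henri Poincar\'e \textbf{16} (2015), 1633--1650.

\bibitem{maro} S.~Mar\`o, \emph{Diffusion and chaos in a bouncing ball model}, Z. Angew. Math. Phys. \textbf{71} (2020), article 78; arXiv:2004.09921.

\bibitem{maro_an} S.~Mar\`o, \emph{On unbounded motions in a real analytic bouncing ball problem}, Qual. Theory Dyn. Syst. \textbf{21} (2022), no.~4; arXiv:2207.12737.

\bibitem{mather_no} J.~N.~Mather, \emph{Non-existence of invariant circles}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 301--309.

\bibitem{mather_conn} J.~N.~Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier \textbf{43} (1993), 1349--1386.

\bibitem{pust} L.~D.~Pustylnikov, \emph{Poincar\'e models, rigorous justification of the second element of thermodynamics on the basis of mechanics, and the Fermi acceleration mechanism}, Russian Math. Surveys \textbf{50} (1995), 145--189.

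\end{thebibliography}

\end{document}
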